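\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}

\title{The $\lambda$-dimensions of polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

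\begin{document}

\begin{abstract}
The $\lambda$-dimension of a ring is the least $n$ for which every module of type $\FP_n$ is of type $\FP_{\infty}$. We determine how it can change when variables are adjoined to a non-coherent commutative ring $R$: the $\lambda$-dimensions of the rings $R[x_1,\ldots,x_d]$ can form any non-decreasing sequence in $\{2,3,\ldots,\infty\}$. For coherent $R$, we show that the upper bound $d+1$ is attained for every $d$, and that once the sequence falls below this bound it stays below it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $R$ be a commutative ring. An $R$-module is of {\bf type $\FP_n$} if it has a free resolution $F_{\bullet}$ in which $F_0, \ldots, F_n$ have finite rank. The ring is {\bf $n$-coherent} if every module of type $\FP_n$ is of type $\FP_{n+1}$. Over such a ring, finiteness of the first $n+1$ terms of a resolution forces finiteness of all the syzygies. The least such $n$ is the {\bf $\lambda$-dimension} $\lambda(R)$, and we put $\lambda(R)=\infty$ if there is none. Thus $R$ is noetherian when $\lambda(R)=0$, and coherent when $\lambda(R) \le 1$. This invariant is due to Vasconcelos \cite{vasconcelos}, who asked which values it takes. Roos \cite{roos} showed that all values occur.

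We are concerned with the form that the Hilbert basis theorem takes for this invariant. Put
\[
\lambda_d(R)=\lambda(R[x_1,\ldots,x_d]).
\]
The sequence $\lambda_0(R), \lambda_1(R), \ldots$ is non-decreasing, and Hilbert's theorem says that it vanishes identically if its first term does. It need not be constant: Soublin \cite{soublin} found a coherent ring $R$ for which $R[x]$ is not coherent. The problem is to find the restrictions that it obeys. Our main theorem solves this problem for rings that are not coherent.

\begin{theorem} \label{thm:main}
Let $2 \le a_0 \le a_1 \le \cdots \le \infty$ be any non-decreasing sequence, and let $k$ be a field. There is a commutative $k$-algebra $R$ with $\lambda_d(R)=a_d$ for all $d \ge 0$.
\end{theorem}

\begin{remark}
The closest earlier result that we know is that of Pavlov and Dusman \cite[\S 4.5]{pd}. They construct a 2-coherent ring $R$ such that $R[x]$ is not $n$-coherent for any $n$, which realizes the sequence $(2,\infty,\infty,\ldots)$. For Theorem~\ref{thm:main} we need obstructions that no module detects until a prescribed number of variables is present, and that then raise $\lambda$ by an exact amount. We obtain them from the Segre variety $\bP^{c-1} \times \bP^e$. The dimension of the second factor is the number of variables required, and the cohomological dimension of the first determines the size of the jump.
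\end{remark}

Coherent rings behave differently. For them we find the optimal upper bound, together with a further restriction.

\begin{theorem} \label{thm:coh}
\leavevmode
\begin{enumerate}[\rm (a)]
\item If $R$ is coherent then $\lambda_d(R) \le d+1$ for all $d$.
\item If $R$ is coherent and $\lambda_d(R) \le d$ for some $d$, then $\lambda_e(R) \le e$ for all $e \ge d$.
\item Over any countable field there is a coherent commutative algebra $R$ of Krull dimension zero with $\lambda_d(R)=d+1$ for all $d \ge 0$.
\end{enumerate}
\end{theorem}

Part (a) is a quick consequence of a theorem of Chase, and we do not claim it as new; see \cite{pd} for a study of higher coherence of flat algebras. Soublin's example shows that it is sharp for $d=1$. To our knowledge, part (b) and the sharpness for $d \ge 2$ are new. We do not obtain a complete list of the sequences that occur for coherent rings.

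\subsection{Applications}

For a single variable, the two theorems give a complete answer.

\begin{corollary}
The pairs $(\lambda(R), \lambda(R[x]))$ that occur for commutative rings are exactly $(0,0)$, $(1,1)$, $(1,2)$, and $(a,b)$ with $2 \le a \le b \le \infty$.
\end{corollary}

Here $(1,1)$ comes from a polynomial ring in infinitely many variables over a field. Theorem~\ref{thm:main} also shows that higher coherence of all polynomial rings over $R$ cannot be tested with a bounded number of variables.

\begin{corollary}
For every $d \ge 0$ there is a ring $R$ such that $R[x_1,\ldots,x_d]$ is $2$-coherent, while $R[x_1,\ldots,x_{d+1}]$ is not $n$-coherent for any $n$.
\end{corollary}

\subsection{Open questions}

\begin{itemize}
\item If $R$ is coherent, is $\lambda_{d+1}(R) \le \lambda_d(R)+1$ for all $d$? Theorem~\ref{thm:coh} gives this for $d \le 2$. For instance, part (b) excludes a sequence beginning $1,2,2,4$.
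\item Does every sequence that starts at 1 and increases in steps of 0 or 1 occur?
\item Can the rings in Theorem~\ref{thm:main} be taken to be domains, or to have Krull dimension zero?
\end{itemize}

\subsection{Outline}

Section~\ref{s:bg} states the facts about finiteness conditions that we use. Section~\ref{s:prelim} reduces Theorem~\ref{thm:main} to a question about rigidity of Tor over noetherian rings, and \S\ref{s:rig} answers that question. Section~\ref{s:coh} proves Theorem~\ref{thm:coh}, and does not depend on \S\ref{s:rig}.

\subsection{Notation}

Rings are commutative and unital, and $k$ is a field. We write $R[x]$ for $R[x_1,\ldots,x_d]$ when $d$ is clear. For an $A$-module $L$, the ring $A \ltimes L$ is $A \oplus L$ with $L^2=0$, and $L^{\oplus \infty}$ is the sum of countably many copies of $L$.

\section{Background on finiteness conditions} \label{s:bg}

A module is of type $\FP_{\infty}$ if it is of type $\FP_n$ for all $n$. Over an $n$-coherent ring, type $\FP_n$ implies type $\FP_{\infty}$ \cite[\S 2]{bp}. If $0 \to K \to P \to M \to 0$ is exact and $P$ is of type $\FP_{\infty}$, then $M$ is of type $\FP_{n+1}$ if and only if $K$ is of type $\FP_n$ \cite[Theorem~2.1.2]{glaz}. Iterating this gives the following test.

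\begin{proposition} \label{prop:test}
Let $n \ge 1$, and let $P_n \to \cdots \to P_0 \to M \to 0$ be exact, with each $P_i$ of type $\FP_{\infty}$. Then $M$ is of type $\FP_n$. It is of type $\FP_{n+1}$ if and only if the kernel of $P_n \to P_{n-1}$ is finitely generated.
\end{proposition}

Flat base change preserves type $\FP_n$, and faithfully flat base change also reflects it. In particular $\lambda_d(R) \le \lambda_{d+1}(R)$. We also need two classical results on direct products.

\begin{theorem}[Chase \cite{chase}] \label{thm:chase}
Over a coherent ring, every product of flat modules is flat.
\end{theorem}

\begin{theorem}[Bieri--Eckmann, see {\cite[Theorem~1.3]{bieri}}] \label{thm:be}
A finitely presented module $M$ over a ring $B$ is of type $\FP_{n+1}$ if and only if $\Tor^B_i(M,B^I)=0$ for $1 \le i \le n$ and all sets $I$.
\end{theorem}

\section{Preliminary results} \label{s:prelim}

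\subsection{Sums of rings}

The first construction lets us produce the jumps in a sequence one at a time.

\begin{proposition} \label{prop:sum}
Let $\{R_{\alpha}\}$ be a non-empty family of non-noetherian $k$-algebras, and let $R=k \oplus \bigoplus R_{\alpha}$ be their direct sum with a unit adjoined. Then $\lambda_d(R)=\sup_{\alpha} \lambda_d(R_{\alpha})$ for all $d$.
\end{proposition}

\begin{proof}
For a finite set $I$ of indices we have $R=R' \times \prod_{\alpha \in I} R_{\alpha}$, where $R'=k \oplus \bigoplus_{\alpha \notin I} R_{\alpha}$. This shows $\lambda_d(R) \ge \lambda_d(R_{\alpha})$. Suppose that the supremum $n \ge 1$ is finite, and let $M$ be an $R[x]$-module of type $\FP_n$. A presentation matrix of $M$ involves only finitely many indices, and we take $I$ to contain them. The component of $M$ over $R'[x]$ is then the flat base change of a finitely generated $k[x]$-module, so it is of type $\FP_{\infty}$. The other components are of type $\FP_{\infty}$ by the choice of $n$.
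\end{proof}

\subsection{Rigidity of Tor}

Let $A$ be a non-zero noetherian ring and let $N$ be any $A$-module. Define the {\bf rigidity index} $r_d(N)$ to be the least $r \ge 1$ such that, for every finitely generated $A[x_1,\ldots,x_d]$-module $M$,
\[
\Tor^A_i(M,N)=0 \text{ for } 1 \le i \le r \quad \Longrightarrow \quad \Tor^A_i(M,N)=0 \text{ for all } i \ge 1.
\]
We put $r_d(N)=\infty$ if there is no such $r$. Trivial extensions have long supplied examples in this subject \cite{roos,km}. With infinite multiplicities they convert rigidity indices exactly into $\lambda$-dimensions.

\begin{proposition} \label{prop:rig}
Let $L=(A \oplus N)^{\oplus \infty}$ and $R=A \ltimes L$. Then $\lambda_d(R)=r_d(N)+1$ for all $d$.
\end{proposition}

\begin{proof}
The ring $R[x]$ is obtained in the same way from $A[x]$ and $N[x]$, and $\Tor^{A[x]}_i(M,N[x])=\Tor^A_i(M,N)$. We may therefore assume $d=0$. Put $r=r_0(N)$.

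Suppose that $r$ is finite, and put $n=r+1$. Let $F=(F_n \to \cdots \to F_0)$ be a complex of finite free $R$-modules that is exact in degrees $1,\ldots,r$. We must show that $Z=\ker(F_n \to F_{n-1})$ is finitely generated. Put $\ol{F}=F/LF$, so that $LF \cong \ol{F} \otimes_A L$. The entries of the differentials lie in $A \oplus L'$, where $L'$ is a sum of finitely many of the copies of $A \oplus N$. The sum of the remaining copies is isomorphic to $L$. Hence $F$, as a complex of $A$-modules, has a direct summand isomorphic to $\ol{F} \otimes_A L$, and so $LF$ is exact in degrees $1,\ldots,r$.

Since $A$ is a summand of $L$, the complex $\ol{F}$ extends to a resolution of $\ol{M}=\rH_0(\ol{F})$ by finite free $A$-modules. Since $N$ is a summand of $L$, we have $\Tor_i^A(\ol{M},N)=0$ for $1 \le i \le r$, and thus for all $i \ge 1$. Let $\ol{z}_1,\ldots,\ol{z}_s$ generate the kernel of $\ol{F}_n \to \ol{F}_{n-1}$. They lift to elements $z_1,\ldots,z_s$ of $Z$ because $\rH_{n-1}(LF)=0$. Moreover, $Z \cap LF_n=\sum Lz_i$ because $\Tor_n^A(\ol{M},L)=0$. Thus the $z_i$ generate $Z$, and $\lambda(R) \le r+1$.

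For the reverse inequality, we show that $R$ is not $s$-coherent for any integer $1 \le s \le r$. The generator of a copy of $A$ in $L$ has annihilator $L$, which is not finitely generated. This settles $s=1$. If $s \ge 2$ then there is a finitely generated $A$-module $\ol{M}$ for which the least $m \ge 1$ with $\Tor_m^A(\ol{M},N) \ne 0$ exists and satisfies $m \ge s$. Let $\ol{F}$ be a resolution of $\ol{M}$ by finite free modules. Then $\ol{F} \otimes_A R$ is exact in degrees $1,\ldots,m-1$. Its homology in degree $m$ is $\Tor^A_m(\ol{M},N)^{\oplus \infty}$, which is killed by $L$ and is therefore not finitely generated over $R$. By Proposition~\ref{prop:test}, $\ol{M} \otimes_A R$ is of type $\FP_m$ but not $\FP_{m+1}$.
\end{proof}

\section{Prescribing the rigidity index} \label{s:rig}

Fix integers $c \ge 1$ and $e \ge 0$. In this section we construct a module whose rigidity index is 1 for $d<e$ and $c+1$ for $d \ge e$. Complexes are graded cohomologically, and tensor products of complexes carry the total degree.

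\subsection{A complete intersection and its operators}

Let $\alpha$ run over the pairs $(i,j)$ with $1 \le i \le c$ and $0 \le j \le e$. Put
\[
Q=k[u_{\alpha},v_{\alpha}], \qquad A=Q/(u_{\alpha}v_{\alpha}), \qquad P=Q[\chi_{\alpha}],
\]
where $Q$ is in degree 0 and each $\chi_{\alpha}$ has degree 2. Let $E$ be the Koszul dg algebra over $Q$ with exterior generators $\xi_{\alpha}$ of degree $-1$ and $d\xi_{\alpha}=u_{\alpha}v_{\alpha}$. The map $E \to A$ is a quasi-isomorphism, and through it we regard complexes of $A$-modules as dg $E$-modules.

Let $\Lambda$ be the exterior algebra over $k$ on generators $\epsilon_{\alpha}$ of degree $-1$, and let $\iota_{\alpha}$ be the contraction dual to $\epsilon_{\alpha}$. For a bounded dg $E$-module $X$, define a dg $P$-module
\[
\cK(X)=X \otimes_k \Lambda \otimes_k k[\chi_{\alpha}], \qquad
\partial=d_X+\sum_{\alpha} \big( v_{\alpha}\iota_{\alpha}+u_{\alpha}\chi_{\alpha}\epsilon_{\alpha}-\chi_{\alpha}\xi_{\alpha} \big).
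\]
By the sign rule, $d_X$ and the $\xi_{\alpha}$ anticommute with the $\epsilon_{\beta}$ and $\iota_{\beta}$. We have $\partial^2=0$, since $\sum (v_{\alpha}\iota_{\alpha}+u_{\alpha}\chi_{\alpha}\epsilon_{\alpha})$ squares to $\sum u_{\alpha}v_{\alpha}\chi_{\alpha}$ and $d_X\xi_{\alpha}+\xi_{\alpha}d_X=u_{\alpha}v_{\alpha}$. This is an instance of the chain-level description of cohomology operators due to Avramov and Buchweitz \cite{ab}.

The functor $\cK$ is exact. It preserves quasi-isomorphisms: the filtration by degree in $\Lambda \otimes k[\chi_{\alpha}]$ is finite in each total degree, and its associated graded has differential $d_X$.

Call a bounded complex $G$ of flat graded $P$-modules {\bf admissible} if each term is a finite direct sum of modules, on each of which some $\chi_{\alpha}$ acts invertibly. For such $G$ put
\[
h^n_G(X)=\rH^n(\cK(X) \otimes_P G).
\]
These functors invert quasi-isomorphisms, and take short exact sequences to long exact sequences.

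\begin{proposition} \label{prop:represent}
Let $G$ be admissible. Then $h^{\bullet}_G$ vanishes on free $A$-modules. For each $\ell \in \bZ$ there is an $A$-module $N_{G,\ell}$ such that
\[
\Tor^A_i(M,N_{G,\ell})=h_G^{\ell-i}(M)
\]
for all $A$-modules $M$ and all $i \ge 1$.
\end{proposition}

\begin{proof}
Put $\Psi=\cK(A) \otimes_P G$. This is a complex of flat $A$-modules, and $\cK(M) \otimes_P G=M \otimes_A \Psi$. The complex $\cK(A)$ is a tensor product over $k$ with one factor for each $\alpha$. After inverting $\chi_{\alpha}$, that factor becomes the doubly infinite complex over $k[u_{\alpha},v_{\alpha}]/(u_{\alpha}v_{\alpha})$ whose maps are alternately $u_{\alpha}$ and $v_{\alpha}$, which is exact. Thus $\cK(A)[1/\chi_{\alpha}]$ is acyclic for each $\alpha$, and so $\Psi$ is acyclic. This proves the first claim. For the second, let $N_{G,\ell}=\coker(\Psi^{\ell-1} \to \Psi^{\ell})$, which has $\Psi^{\le \ell}$ as a flat resolution.
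\end{proof}

\begin{lemma} \label{lem:module}
Let $X$ be a bounded dg $E[x]$-module whose cohomology is finitely generated over $A[x]$. There are a finitely generated $A[x]$-module $M$ and an integer $m$ such that $h^n_G(X) \cong h_G^{n+m}(M)$ for all $n$ and all admissible $G$.
\end{lemma}

\begin{proof}
Choose a semifree resolution $F \to X$ over $E[x]$ that is bounded above and has finitely many basis elements in each degree. The map $F \to \ol{F}=F \otimes_E A$ is a quasi-isomorphism. For $m \gg 0$, the truncation $\tau_{\ge -m}$ gives quasi-isomorphisms of bounded dg modules
\[
X \longleftarrow \tau_{\ge -m}F \longrightarrow \tau_{\ge -m}\ol{F}=(0 \to M \to \ol{F}^{\,-m+1} \to \ol{F}^{\,-m+2} \to \cdots),
\]
where $M$ is finitely generated over $A[x]$. The terms after $M$ are free over $A$, so $h_G^{\bullet}$ vanishes on the subcomplex that they form. The quotient by this subcomplex is $M[m]$.
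\end{proof}

\subsection{Two admissible complexes}

View $(\chi_{ij})$ as a $c \times (e+1)$ matrix, and write $t_i=\chi_{i0}$. Let $\fa \subset P$ be generated by the $u_{\alpha}$, the $v_{\alpha}$, and the $2 \times 2$ minors of this matrix. Then $\operatorname{Proj}(P/\fa)$ is the Segre variety $\bP^{c-1} \times \bP^e$, on which we use coordinates $\chi_{ij}=q_ip_j$. Let $\Gamma$ be the tensor product of the complexes $P \to P[1/g]$, placed in degrees 0 and 1, as $g$ runs over the listed generators of $\fa$.

Let $\Sigma_i$ be the multiplicative set of non-zero homogeneous polynomials over $k$ in the $i$th row $\chi_{i0},\ldots,\chi_{ie}$. Let $C$ be the \v{C}ech complex with terms
\[
C^q=\bigoplus_{i_0<\cdots<i_q} (\Sigma_{i_0} \cdots \Sigma_{i_q})^{-1}P \qquad (0 \le q \le c-1).
\]
From now on we put
\[
G=\Gamma \otimes_P C, \qquad G'=\bigoplus_{\alpha} \Kos(t_1,\ldots,t_c;P[1/\chi_{\alpha}]),
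\]
where $\Kos$ denotes the Koszul complex. Both are admissible. Informally, $G$ is supported on the fiber of the Segre variety over the generic point of $\bP^e$, and $G'$ detects the divisor $p_0=0$. Isolating part of a support variety by localization and local cohomology is an idea from the work of Rickard \cite{rickard} and Benson, Iyengar and Krause \cite{bik}.

The next statement is a version of Murthy's rigidity theorem for complete intersections \cite{murthy}, in which the codimension of $A$ is replaced by $c$.

\begin{proposition} \label{prop:upper}
Let $M$ be an $A$-module. If $h^n_G(M)=0$ for $c+1$ consecutive values of $n$, then $h^{\bullet}_G(M)=0$.
\end{proposition}

\begin{proof}
Put $Y_0=\cK(M) \otimes_P G$, and let $Y_i$ be the cone of $t_i \colon Y_{i-1}[-2] \to Y_{i-1}$. We have exact sequences
\[
\rH^n(Y_{i-1}) \to \rH^n(Y_i) \to \rH^{n-1}(Y_{i-1}) \xrightarrow{t_i} \rH^{n+1}(Y_{i-1}).
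\]
By induction, the cohomology of $Y_i$ vanishes in $c+1-i$ consecutive degrees. The complex $Y_c$ is acyclic, because some $t_i$ is invertible on each summand of each term of $C$. If $Y_i$ is acyclic and $i \ge 1$, then $t_i$ makes the cohomology of $Y_{i-1}$ periodic of period 2. This cohomology vanishes in two consecutive degrees, so it is zero. Descending on $i$, we find that $Y_0$ is acyclic.
\end{proof}

\subsection{Fewer than $e$ variables}

\begin{proposition} \label{prop:few}
Let $d<e$, and let $M$ be a finitely generated $A[x_1,\ldots,x_d]$-module. If $h^{\bullet}_{G'}(M)=0$ then $h^{\bullet}_G(M)=0$.
\end{proposition}

\begin{proof}
The cohomology $H$ of $\cK(M)$ is a finitely generated graded $P[x]$-module. Let $\mathfrak{p}$ be a prime of $P[x]$ that contains all the $t_i$ but omits some $\chi_{\alpha}$. By hypothesis, the iterated cone of $t_1,\ldots,t_c$ on $\cK(M)$ has no cohomology at $\mathfrak{p}$. Each intermediate cone has finitely generated cohomology, so $c$ applications of Nakayama's lemma give $H_{\mathfrak{p}}=0$.

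Let $W \subset \bA^d \times \bP^{c-1} \times \bP^e$ be the support of the sheaf associated to $H/\fa H$. We have just seen that $W$ does not meet the divisor $p_0=0$. Its image $W' \subset \bA^d \times \bP^e$ is therefore closed and contained in $\bA^d \times \bA^e$. It is both proper and affine over $\bA^d$, hence finite over $\bA^d$, and so $\dim W' \le d<e$. Consequently, some non-zero form $g(p_0,\ldots,p_e)$ vanishes on $W'$.

Put $s_i=t_i\, g(\chi_{i0},\ldots,\chi_{ie}) \in \Sigma_i$. This element vanishes on $W$ and on the locus where all $\chi_{\alpha}$ are zero, so it vanishes on the whole support of $H/\fa H$. It follows that $H[1/s_i] \otimes_P \Gamma$ is acyclic. Indeed, at a prime of $P[x][1/s_i]$ containing $\fa$ the first factor vanishes, and at any other prime the second is contractible. Since $\Gamma$ is a bounded complex of flat modules, $\cK(M)[1/s_i] \otimes_P \Gamma$ is acyclic too. Each summand of each term of $C$ is a localization of some $P[1/s_i]$, and so $\cK(M) \otimes_P \Gamma \otimes_P C$ is acyclic.
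\end{proof}

\subsection{A module in $e$ variables}

With $e$ variables there is a family that sweeps out the complement of the divisor $p_0=0$. We use it to show that Proposition~\ref{prop:upper} is sharp. For $e=0$ the computation is a form of the example with which Bergh and Jorgensen \cite{bj} exhibit gaps in cohomology over complete intersections.

\begin{proposition} \label{prop:gap}
There are a finitely generated $A[x_1,\ldots,x_e]$-module $M$ and an integer $\ell$ such that
\[
h^{\bullet}_{G'}(M)=0, \qquad h_G^{\ell-i}(M)=0 \text{ for } 1 \le i \le c, \qquad h_G^{\ell-c-1}(M) \ne 0.
\]
\end{proposition}

\begin{proof}
Let $X$ be the quotient of $E[x]$ by the dg ideal generated by all the $u_{\alpha}$ and the elements $\xi_{i0}+\sum_{j=1}^e x_j\xi_{ij}$ for $1 \le i \le c$. Then $X$ is the exterior algebra over $k[v_{\alpha},x]$ on the $\xi_{ij}$ with $j \ge 1$, and $d_X=0$. The differential of $\cK(X)$ is
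\[
\sum_{\alpha} v_{\alpha}\iota_{\alpha}-\sum_{i=1}^c \sum_{j=1}^e (\chi_{ij}-x_jt_i)\,\xi_{ij}.
\]
Thus $\cK(X)$ is the tensor product of the Koszul complex on the $v_{\alpha}$ and the dual Koszul complex on the $\chi_{ij}-x_jt_i$. These elements form a regular sequence. Taking the coefficient of the product of all the $\xi_{ij}$ with $j \ge 1$ therefore gives a $P$-linear quasi-isomorphism $\cK(X) \to B[ce]$, where
\[
B=P[x]/(u_{\alpha},\ v_{\alpha},\ \chi_{ij}-x_jt_i)=k[x_1,\ldots,x_e,t_1,\ldots,t_c].
\]

The Koszul complex of the $t_i$ on $B$ resolves $k[x]$, which is killed by every $\chi_{\alpha}$. Hence $h^{\bullet}_{G'}(X)=0$.

Since $\fa B=0$, we have $B \otimes_P G=B \otimes_P C$. Inverting $\Sigma_i$ in $B$ amounts to inverting $t_i$ and all non-zero polynomials in $x$. So $B \otimes_P C$ is the standard \v{C}ech complex of $\bigoplus_{n \in \bZ} \cO(n)$ on $\bP^{c-1}$ over the field $k(x)$, and $\rH^q(\cO(n))$ contributes in total degree $q+2n$. The non-zero contributions are those with $q=0$ and $n \ge 0$, and those with $q=c-1$ and $n \le -c$. Thus $B \otimes_P C$ has no cohomology in degrees $-c,\ldots,-1$, and has non-zero cohomology in degree $-c-1$. Now take $M$ and $m$ from Lemma~\ref{lem:module}, and put $\ell=m-ce$.
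\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm:jump}
There is a $k$-algebra $R_{e,c}$ with $\lambda_d(R_{e,c})=2$ for $d<e$ and $\lambda_d(R_{e,c})=c+2$ for $d \ge e$.
\end{theorem}

\begin{proof}
With $\ell$ as in Proposition~\ref{prop:gap}, put $N=N_{G,\ell} \oplus \bigoplus_{n \in \bZ} N_{G',n}$. By Proposition~\ref{prop:represent}, for every $A$-module $M$ and every $i \ge 1$ we have
\[
\Tor^A_i(M,N)=h_G^{\ell-i}(M) \oplus \bigoplus_{n \in \bZ} h^n_{G'}(M).
\]
In particular, the vanishing of $\Tor_1^A(M,N)$ alone forces $h^{\bullet}_{G'}(M)=0$. Proposition~\ref{prop:few} now gives $r_d(N)=1$ for $d<e$, and Proposition~\ref{prop:upper} gives $r_d(N) \le c+1$ for all $d$. For $d \ge e$, the module of Proposition~\ref{prop:gap}, with the extra variables acting by zero, shows that $r_d(N) \ge c+1$. The result follows from Proposition~\ref{prop:rig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
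By Proposition~\ref{prop:rig}, the ring $k \ltimes k^{\oplus \infty}$ has $\lambda_d=2$ for all $d$. Apply Proposition~\ref{prop:sum} to this ring together with the rings $R_{e,c}$ for all $e \ge 0$ and $c \ge 1$ with $c+2 \le a_e$. The resulting ring $R$ has $\lambda_d(R)=\sup_{e \le d} a_e=a_d$.
\end{proof}

\section{Coherent rings} \label{s:coh}

\subsection{Upper bounds}

Let $R$ be coherent and put $B=R[x_1,\ldots,x_d]$. For $B$-modules $M$ and $\Pi$, let $\Kos(M,\Pi)$ be the Koszul complex of the $d$ operators $x_i \otimes 1-1 \otimes x_i$ on $M \otimes_R \Pi$. The complex $\Kos(B,\Pi)$ resolves $\Pi$. Thus, if $F \to M$ is a free resolution and $\Pi$ is flat over $R$, we have quasi-isomorphisms
\begin{equation} \label{eq:kos}
F \otimes_B \Pi \longleftarrow \Kos(F,\Pi) \longrightarrow \Kos(M,\Pi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coh}(a)]
Every product $B^I$ is flat over $R$ by Theorem~\ref{thm:chase}. So \eqref{eq:kos} gives $\Tor^B_i(M,B^I)=0$ for $i>d$. By Theorem~\ref{thm:be}, type $\FP_{d+1}$ implies type $\FP_{\infty}$.
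\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}(b)]
It is enough to show that $\lambda_{d-1}(R) \le d-1$ implies $\lambda_d(R) \le d$. For $d=1$ this follows from the Hilbert basis theorem, so let $d \ge 2$. Let $M$ be a $B$-module with a free resolution $F$ in which $F_0,\ldots,F_d$ have finite rank. Put $Z=\ker(F_d \to F_{d-1})$ and $y=x_d$, and let $\Omega$ be the image of $F_1 \to F_0$. The exact sequence
\[
0 \to Z \to F_d \to \cdots \to F_1 \to \Omega \to 0
\]
consists of modules without $y$-torsion, so it stays exact modulo $y$. Since $B/yB$ is $(d-1)$-coherent, $Z/yZ$ is finitely generated. Write $Z=Z'+yZ$ with $Z'$ finitely generated.

Let $B$ act on $\Kos(-,B)$ through the second factor. Then $\Kos(F,B) \to F$ is a quasi-isomorphism of complexes of free $B$-modules in non-negative homological degrees, so it has a homotopy inverse. Composing, we obtain a $B$-linear chain map $\theta \colon F \to \Kos(M,B)$. By \eqref{eq:kos}, $\theta \otimes_B \Pi$ is a quasi-isomorphism whenever $\Pi$ is flat over $R$.

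The component $\theta_d \colon F_d \to M \otimes_R B$ kills $Z$, because the Koszul complex ends in degree $d$. Now $F_d/Z'$ is finitely presented over $B$, and $M$ is a filtered colimit of finitely presented $R$-modules. Hence $\theta_d$ factors through a $B$-linear map $\theta' \colon F_d \to M' \otimes_R B$ with $\theta'(Z')=0$, where $M'$ is a finitely presented $R$-module mapping to $M$. We have $\theta'(Z)=y\,\theta'(Z)$. No non-zero element of $M'[x]$ is divisible by all powers of $y$, so $\theta'(Z)=0$.

Take $\Pi=B^I$. Since $M'$ is finitely presented, $M' \otimes_R \Pi=(M' \otimes_R B)^I$, and $\theta' \otimes_B \Pi$ is a product of copies of $\theta'$. It therefore kills $Z^I$, which is the module of $d$-cycles of $F \otimes_B \Pi$. So the quasi-isomorphism $\theta \otimes_B \Pi$ is zero on $\rH_d$, and $\Tor_d^B(M,B^I)=0$. By Theorem~\ref{thm:be}, $M$ is of type $\FP_{d+1}$.
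\end{proof}

\subsection{Construction of coherent rings}

For the rest of the paper $k$ is countable. Let $A$ be a finite dimensional local $k$-algebra, and let $\cC$ be a class of finite $A$-modules closed under isomorphism and finite direct sums. Following Auslander and Smal\o{} \cite{as}, we say that $\cC$ is {\bf covariantly finite} if every finite module $X$ has a {\bf $\cC$-approximation}, that is, a map $X \to K$ with $K \in \cC$ through which all maps from $X$ to members of $\cC$ factor. The direct sums of copies of a single finite module form such a class, and the direct sums of members of finitely many such classes form another. We call $\cC$ {\bf good} if it is covariantly finite and contains $A$.

\begin{lemma} \label{lem:step}
Let $\cC$ be good, let $\iota \colon X \to K$ be a $\cC$-approximation, and put $A'=A \ltimes K$. There is a good class $\cC'$ of $A'$-modules with the following properties.
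\begin{enumerate}[\rm (a)]
\item Each member of $\cC'$, viewed as an $A$-module, belongs to $\cC$.
\item Each member of $\cC$ is an $A$-module summand of a member of $\cC'$.
\item For $N' \in \cC'$, the map $\Hom_A(X,A') \otimes_{A'} N' \to \Hom_A(X,N')$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $N \in \cC$, a finite free $A$-module $F$, and a surjection $\theta \colon F \to \Hom_A(K,N)$, let $N \oplus_{\theta} F$ be the $A'$-module on which $\kappa \in K$ acts by $\kappa(n,f)=(\theta(f)(\kappa),0)$. Call such modules {\bf standard}. They are closed under finite direct sums. Let $\cC'$ consist of the direct sums of a standard module and a finite free $A'$-module. Properties (a) and (b) are clear, and so is (c) for free modules. Consider (c) for $N \oplus_{\theta} F$. A map $X \to N$ factors through $\iota$, so it has the form $x \mapsto \iota(x) f$ with $f \in F$. A map $X \to F$ is a sum of maps $x \mapsto w(x)f$ with $w \colon X \to A$ and $f \in F$. This proves (c).

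It remains to approximate a finite $A'$-module $Y$ by standard modules. Approximate $Y/KY$ by a free $A$-module $F_0$, and let $b \colon Y \to F_0$ be the resulting map. Let $Y_1$ be the quotient of the $A$-module $Y \oplus (K \otimes_A F_0)$ by the elements $(\kappa y,-\kappa \otimes b(y))$, and let $Y_1 \to N_0$ be a $\cC$-approximation. Its components give $A$-linear maps $a \colon Y \to N_0$ and $\theta_0 \colon F_0 \to \Hom_A(K,N_0)$ with $a(\kappa y)=\theta_0(b(y))(\kappa)$. Choose a surjection $\theta_1 \colon F_1 \to \Hom_A(K,N_0)$ with $F_1$ finite and free. Then
\[
(a,b,0) \colon Y \longrightarrow N_0 \oplus_{(\theta_0,\theta_1)} (F_0 \oplus F_1)
\]
is an $A'$-linear map to a standard module.

Let $(\alpha,\beta) \colon Y \to N \oplus_{\theta} F$ be any such map. Since $\beta$ kills $KY$, we can write $\beta=\beta_0 b$. The maps $\alpha$ and $\theta\beta_0$ define a map $Y_1 \to N$, which factors through some $\gamma \colon N_0 \to N$. Thus $\gamma a=\alpha$, and $\gamma \circ \theta_0(f)=\theta(\beta_0f)$ for $f \in F_0$. As $\theta$ is surjective, there is $\beta_1 \colon F_1 \to F$ with $\gamma \circ \theta_1(f)=\theta(\beta_1f)$ for $f \in F_1$. The map given by $\gamma$, $\beta_0$ and $\beta_1$ is then $A'$-linear, and it factors $(\alpha,\beta)$ through $(a,b,0)$.
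\end{proof}

\begin{proposition} \label{prop:hull}
Let $\cC$ be good and let $N_0,N_1,\ldots \in \cC$. There is a coherent $A$-algebra $R$, a union of finite dimensional algebras, which as an $A$-module is a direct sum of members of $\cC$ and has each $N_j$ as a summand.
\end{proposition}

\begin{proof}
We build algebras $A_j$ with good classes $\cC_j$, starting from $A_0=A$ and $\cC_0=\cC$. At stage $j$ we are given a matrix $\phi_j$ over $A_j$. Let $X_j$ be the cokernel of its transpose, so that $\Hom_{A_j}(X_j,N)$ is the module of solutions of $\phi_j z=0$ with entries in $N$. Choose a $\cC_j$-approximation $X_j \to K_j$. By Lemma~\ref{lem:step}(b) we may add a summand to $K_j$ so that it has $N_j$ as an $A$-module summand. Put $A_{j+1}=A_j \ltimes K_j$, and let $\cC_{j+1}$ be the class given by the lemma. Each $A_j$ is countable, so we can arrange that every matrix over $R=\bigcup A_j$ occurs as some $\phi_j$.

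By Lemma~\ref{lem:step}(a), $R=A \oplus \bigoplus K_j$ has the stated structure as an $A$-module. By the same part, $A_l$ belongs to $\cC_{j+1}$ for every $l>j$. Part (c) then shows that the solutions of $\phi_jz=0$ in $A_l$, and hence in $R$, are generated by those in $A_{j+1}$. So every matrix over $R$ has finitely generated kernel, and $R$ is coherent.
\end{proof}

\subsection{A class of modules with long linear strands}

Fix $d \ge 1$. Let $S=k[y_0,\ldots,y_d]$, with irrelevant ideal $\fm$ and space of linear forms $V$, and let $A=k \ltimes V$. Call a finitely generated graded $S$-module $U$ {\bf linearly presented} if it has generators in degree 0 and relations in degree 1. We then write $\ol{U}$ for the $A$-module $U/\fm^2U$. Every finite $A$-module has this form. Separating an $A$-linear map $\ol{U} \to \ol{U}{}'$ into its homogeneous parts, we see that it is the sum of a map induced by a degree zero map $U \to U'$ and a map that factors through $\ol{U}/V\ol{U}$.

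For $n \ge 1$, let $D_n$ be the graded $k$-dual of $S/\fm^{n+1}$, shifted to lie in degrees $0,\ldots,n$. If $U$ is non-negatively graded, the degree zero maps $U \to D_n$ correspond to the linear functionals on the degree $n$ piece of $U$. Dualizing the resolution of $S/\fm^{n+1}$ shows that the minimal resolution of $D_n$ has the form
\begin{equation} \label{eq:res}
0 \to S(-n-d-1) \to S(-d)^{b_d} \to \cdots \to S(-1)^{b_1} \to S^{b_0},
\end{equation}
where the entries of the leftmost map are the monomials of degree $n+1$.

We need more modules to obtain a covariantly finite class. Enumerate the linearly presented modules, up to isomorphism, as $U^{(1)},U^{(2)},\ldots$, and let $\cU_i$ be the sheaf on $\bP^d$ associated to $U^{(i)}$. We choose integers $m_i \ge 1$ inductively, writing
\[
\sigma_i=(y_0^{m_i},\ldots,y_d^{m_i}) \colon \cU_i \to \cU_i(m_i)^{\oplus (d+1)}.
\]
We require that $\cU_i(m_i)$ be 0-regular, and that for $j<i$ every map $\cU_j \to \cU_i(m_i)$ factor through $\sigma_j$. Both conditions hold for $m_i \gg 0$. For the second, note that $\sigma_j$ is locally a split injection, so $\mathcal{H}om(\sigma_j,\cU_i)$ is surjective, and apply Serre vanishing. Put
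\[
H_i=\bigoplus_{n \ge 0} \rH^0(\bP^d,\cU_i(m_i+n)).
\]
By 0-regularity, $H_i$ has a linear free resolution. Degree zero maps $U^{(j)} \to H_i$ are the same as maps of sheaves $\cU_j \to \cU_i(m_i)$.

\begin{lemma} \label{lem:good}
The class $\cC$ of finite direct sums of the modules $A$, $k$, $\ol{H}_i$ and $\ol{D}_n$ is good.
\end{lemma}

\begin{proof}
Let $X=\ol{U}$ with $U=U^{(j)}$. The map $U \to H_j^{\oplus (d+1)}$ given by $\sigma_j$ is injective in large degrees, so every degree zero map $U \to D_n$ with $n \gg 0$ factors through it. So does every degree zero map $U \to H_i$ with $i>j$. Thus, for all but finitely many of the listed modules $N$, every map $X \to N$ factors through $X \to \ol{H}_j^{\oplus (d+1)} \oplus X/VX$. Adding an approximation of $X$ by sums of the finitely many exceptions gives a $\cC$-approximation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coh}(c)}

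Apply Proposition~\ref{prop:hull} to the class of Lemma~\ref{lem:good} and the modules $\ol{D}_n$. Call the resulting coherent ring $R_d$. We exhibit a module over $R_d[x_1,\ldots,x_d]$ of type $\FP_d$ but not $\FP_{d+1}$.

For any $A$-module $N$, put
\[
T_i(N)=\ker \Big( \textstyle\bigwedge^i V \otimes_k N/VN \to \bigwedge^{i-1} V \otimes_k VN \Big),
\]
where the map is the Koszul differential. Comultiplication in the exterior algebra makes the modules $T_i(N) \otimes_k S(-i)$ into a complex. It is functorial in $N$ and commutes with direct sums. When $N=\ol{U}$, it is the linear strand of the minimal resolution of $U$, that is, the subcomplex generated in degree $i$ in each homological degree $i$ \cite[Chapter~7]{eisenbud}. Setting $y_0=1$ and $y_i=x_i$, which is an exact operation on graded modules, we obtain a complex
\[
L(N)=\big( T_d(N)[x] \to T_{d-1}(N)[x] \to \cdots \to T_0(N)[x] \big).
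\]
The modules $S$, $k$, $H_i$ and $D_n$ have resolutions that are linear through homological degree $d$. Since $R_d$ is a direct sum of members of $\cC$, the complex $L(R_d)$ is exact in degrees $1,\ldots,d-1$.

Multiplication by an element of $R_d$ is $A$-linear, so $L(R_d)$ is a complex of $R_d[x]$-modules. By coherence, $VR_d$ and $R_d/VR_d$ are finitely presented $R_d$-modules, and so are the $T_i(R_d)$. The terms of $L(R_d)$ are therefore of type $\FP_{\infty}$. By Proposition~\ref{prop:test}, $M=\rH_0(L(R_d))$ is of type $\FP_d$.

Suppose that $M$ is of type $\FP_{d+1}$. Then the kernel of the leftmost map of $L(R_d)$ is generated over $R_d[x]$ by elements of degree at most $n$ in $x$, for some $n \ge 1$. Multiplication by $R_d$ does not raise this degree, so the kernel is even generated over $k[x]$ by elements of degree at most $n$. The same then holds for the summand $L(\ol{D}_n)$. But by \eqref{eq:res}, the kernel there is a free $k[x]$-module of rank one whose generator has degree $n+1$. This is a contradiction, and so $\lambda_d(R_d) \ge d+1$.

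Finally, let $R=k \oplus \bigoplus_{d \ge 1} R_d$. By Proposition~\ref{prop:sum}, $R$ is coherent and $\lambda_d(R) \ge d+1$ for all $d$. Equality holds by part (a). Since $R$ is a union of finite dimensional algebras, it has Krull dimension zero. \qed

\end{document}
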